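# The finite-size spectrum of $T\overline T$-deformed non-Lorentz invariant theories at arbitrary momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without Lorentz invariance the evolution equation for the $T\overline T$-deformed energy levels does not close, because at non-zero momentum it contains the energy current. We show that the deformed spectrum is nevertheless determined, at every momentum and to all orders in the coupling, by the ordinary finite-size spectra of the undeformed theory. The formula is explicit and uses neither integrability nor an ansatz for the current. For field theories we derive it from the torus diffusion equation, under two hypotheses which we verify for interacting Lifshitz scalars. For Bose gases with general smooth finite-range interactions we construct the deformed Hamiltonian and prove the formula directly.

## 1 Introduction

The factorization of $\langle\det T\rangle$ found by Zamolodchikov [1] makes the $T\overline T$ deformation of a two-dimensional relativistic field theory solvable: each level on a circle of length $R$ obeys a closed differential equation [2,3]. Equivalently, the torus partition function obeys a diffusion equation [4,5].

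Cardy [6] observed that factorization does not need Lorentz invariance. A level of momentum $P=k/R$, $k\in2\pi\mathbb Z$, then evolves according to
$$\partial_tE=-E\,\partial_RE-P\,\langle j_E\rangle ,\tag{1.1}$$
where $j_E$ is the energy current of the deformed theory. This is no longer equal to the momentum density. In [6] the equation was closed by assuming that $\langle j_E\rangle$ is the energy density times a group velocity, and that it does not depend on $t$.

Later work gave a hard-rod interpretation of the deformation [7,8], the deformed Bethe equations of integrable gases [8], and deformed non-relativistic Lagrangians [9–11]. Quantum perturbation theory for the free gas was carried out in [10], where divergences had to be regulated and certain finite terms discarded. For particular models the missing currents have been supplied by background fields or twists [12,13]. To our knowledge, however, no formula gives the deformed levels at $P\neq0$ in terms of undeformed ones when the theory is neither relativistic nor integrable.

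The purpose of this paper is to give one. The missing information turns out to lie in the spectrum on much longer circles. For integer $m$ and real $\alpha$, consider the undeformed trace on a circle of length $\ell$,
$$Y_m=\operatorname{Tr}_{\ell}\,e^{-\epsilon H+iRP},\qquad \ell=(m-\alpha)R,\qquad \epsilon=\frac{\beta}{m-\alpha}.\tag{1.2}$$
We show that as $m\to\infty$ it has an asymptotic expansion
$$Y_m\sim\sum_{j\ge0}\epsilon^j\sum_{k\in2\pi\mathbb Z}e^{ik\alpha}\,c_{jk}(R,\beta),\tag{1.3}$$
and that the deformed levels of momentum $k/R$ are given by
$$\boxed{\;\sum_ne^{-\beta E^{(t)}_{n,k}(R)}=\beta\sum_{r,j\ge0}\frac{t^r}{r!}\Big(-\frac{itk}{R}\Big)^{j}(\partial_R\partial_\beta)^r\,\frac{c_{jk}(R,\beta)}{\beta}\;}\tag{1.4}$$
as a formal power series in $t$. Individual levels are recovered by separating the exponentials in $\beta$. For $k=0$ only $j=0$ contributes, and (1.4) reduces to the usual solution of the Burgers equation.

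We establish (1.3) and (1.4) in two settings. The first is any theory whose torus partition function is a smooth function of the period lattice, deformed according to the diffusion equation of [6] (Sections 3 and 3.1). The second is a gas of $N$ bosons with interactions of range $a$ on a ring with $R>Na$ (Sections 2 and 3.2). For the gas we assume neither factorization nor the diffusion equation, and (1.2) includes a projection which fixes $N$. The Appendix shows that no level-by-level formula can exist.

Several ingredients come from earlier work. The bilocal generator of the flow is that of [14,15,8]. In relativistic theories the dependence of the deformed levels on a tilted spatial cycle is known [5,16]. Boundary conditions twisted by a time translation were studied by Nakai, Guo and Ryu [17], who related them to the energy current and used modular transformations at rational twists in conformal theories. Giving separated clusters their own times is the idea behind the finite-range multi-time wave functions of [18]. What is new here is the determination (1.4) by ordinary spectra, and the all-orders proof for non-integrable gases.

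## 2 $\det T$ deformation

We consider bosons of unit mass with
$$H=\sum_i\tfrac12p_i^2+\sum_{|S|\ge2}V_{|S|}(x_S),\tag{2.1}$$
where $S$ runs over subsets of the particles. Finitely many $V_j$ are non-zero. Each is smooth, real, symmetric and translation invariant, and vanishes when its arguments have diameter at least $a$. We assume stability: the potential energy of $n$ particles is at least $-C_0n$. These models are in general not integrable.

We write $H_A$ and $P_A$ for the Hamiltonian and momentum of a subset $A$. The notation $A<B$ means that every particle of $A$ lies more than $a$ to the left of every particle of $B$. Then $H$ is *additive*:
$$H_{A\cup B}=H_A+H_B\quad\text{wherever }A<B .\tag{2.2}$$

### 2.1 The deformed Hamiltonian

Any additive family can be written uniquely as $H_A=\sum_{S\subset A}H^c_S$. By Möbius inversion, $H^c_S$ vanishes wherever $S$ has a gap larger than $a$. We define local densities
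$$h(x)=\sum_S\frac1{2|S|}\sum_{i\in S}\{\delta(x-x_i),H_S^c\},\qquad p(x)=\frac12\sum_i\{\delta(x-x_i),p_i\},$$
and currents $j_E(x)=-i[H,\int_{-\infty}^xh]$ and $j_P(x)=-i[H,\int_{-\infty}^xp]$. The currents vanish when $x$ lies outside every cluster of particles.

Let $\sigma$ be smooth and odd, with $\sigma(x)=\frac12$ for $x\ge a$. Its derivative is a smeared delta function, which may be as narrow as we like. We define the flow on the line by
$$\partial_tH^{(t)}=i[X^{(t)},H^{(t)}],\qquad X^{(t)}=\frac12\iint\sigma(x-y)\{h^{(t)}(x),p(y)\}\,dx\,dy ,\tag{2.3}$$
where $h^{(t)}$ is the density of $H^{(t)}$. Using the continuity equations and integrating by parts,
$$\partial_tH^{(t)}=\frac12\iint\sigma'(x-y)\Big(\{h^{(t)}(x),j^{(t)}_P(y)\}-\{j_E^{(t)}(x),p(y)\}\Big)dx\,dy .$$
This is the point-split $\det T$ deformation, normalized as in (1.1).

We solve (2.3) recursively. Suppose $H^{(t)}$ is additive through order $t^r$. Where $A<B$, $\sigma$ is constant in every term linking $A$ to $B$, so through this order
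$$X^{(t)}_{A\cup B}=X^{(t)}_A+X^{(t)}_B+\tfrac12\big(P_AH^{(t)}_B-H^{(t)}_AP_B\big).\tag{2.4}$$
The last term commutes with $H_A^{(t)}+H_B^{(t)}$, so $H^{(t)}$ is additive through order $t^{r+1}$. Hence every coefficient of $H^{(t)}$ is an additive, translation invariant, formally self-adjoint differential operator with smooth coefficients. No counterterms are needed.

Define $U$ by $\partial_tU=iX^{(t)}U$ and $U|_{t=0}=1$, so that $H^{(t)}=UHU^{-1}$. Where $A<B$,
$$U_{A\cup B}=U_AU_B\exp\Big[\frac{it}2(P_AH_B-H_AP_B)\Big],\tag{2.5}$$
with undeformed Hamiltonians in the exponent. Indeed, by (2.4) both sides solve the same initial value problem.

### 2.2 The twisted ring

Fix $N$ and $R>Na$. Every configuration on the ring has a gap larger than $a$. Cutting the ring there gives a point of
$$\Omega=\{y\in\mathbb R^N:\ \max_i y_i-\min_i y_i<R-a\}.$$
Suppose that $y$ and $y+Rw$ both lie in $\Omega$, with $w\in\mathbb Z^N$. Then $|w_i-w_j|\le1$, and $w_i=w_j+1$ forces $y_j-y_i>a$. So there are at most two groups $C$ on which $w$ is constant, and they do not interact in either configuration.

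Wave functions on the ring are functions on $\Omega$ with $\varphi(y+Rw)=\varphi(y)$. Additivity shows that $H^{(t)}$ preserves this condition, and this defines the deformed Hamiltonian on the ring.

We call a formal series $\psi$ in $\tau$, with coefficients in $C^\infty(\Omega)$, *twisted* if
$$g_w\psi=\psi,\qquad g_w=\exp\sum_Cw_C\,(iRP_C-i\tau H_C),\tag{2.6}$$
at every $y$ with $y,\,y+Rw\in\Omega$. Thus a cluster taken round the ring is also translated in time by $\tau$. The operators $H$ and $P$ preserve (2.6). We also have $g_wg_{w'}=g_{w+w'}$, because near any configuration all three can be written in terms of the commuting $H_C$ and $P_C$ of its separated clusters. It follows that for $f$ of compact support in $\Omega$,
$$\operatorname{Per}f=\sum_wg_wf$$
is twisted.

Fix a symmetric $\chi\in C_c^\infty(\Omega)$, $\chi\geq 0$, with $\sum_w\chi(y+Rw)=1$. The map $J\varphi=\operatorname{Per}(\chi\varphi)$ from periodic to twisted series is the identity at $\tau=0$. The lowest non-zero coefficient of any twisted series is periodic, so $J$ is invertible order by order.

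Taking $w=(1,\dots,1)$ shows that $e^{i(RP-\tau H)}=1$ on twisted series. We may therefore replace $J$ by $\int_0^1e^{i\alpha(RP-\tau H)}Je^{-i\alpha RP}d\alpha$, which intertwines $RP$ with $RP-\tau H$. Then $J^{-1}HJ=H+O(\tau)$ is a formal series of differential operators on the ordinary ring, commuting with $P$. After rescaling the ring it may be taken to depend smoothly on $R$.

Ordinary perturbation theory now defines twisted levels $e_n(R,\tau)$ in each sector
$$RP-\tau H=k ,\tag{2.7}$$
and the trace $z_k(R,\tau,\beta)$ of $e^{-\beta H}$ over that sector. The exponential is defined by its Duhamel expansion. Each term has a smooth kernel, because the unperturbed semigroup is bounded on every Sobolev space and at least one factor in each term is smoothing.

To first order, $(1+i\tau R^{-1}\int xh\,dx)\varphi$ is twisted whenever $\varphi$ is periodic. Since $i[H,\int xh\,dx]=\int j_E\,dx$,
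$$\partial_\tau e_n|_{\tau=0}=\langle n|j_E|n\rangle .\tag{2.8}$$

### 2.3 Deformed levels

Write a wave function of the deformed theory as $\varphi=U\psi$. Moving the leftmost group $A$ round the ring exchanges its order with the complement $B$, which reverses the exponent in (2.5). Hence $\varphi$ is periodic if and only if
$$\exp\big[iRP_A-it(P_AH-H_AP)\big]\psi=\psi\tag{2.9}$$
for all such $A$, including the set of all particles. On an eigenfunction of $H$ and $P$ this is (2.6) with $R\to R-tE$ and $\tau=-tP$. Therefore
$$E^{(t)}_n=e_n\big(R-tE_n^{(t)},\,-tP\big).\tag{2.10}$$
The regulator $\sigma$ has dropped out.

We now make this precise, allowing for degeneracy. Take a finite group of levels in sector $k$, separated from the others, and set $\tau=-tk/R$. Let the row vector $\Phi(\rho)=\sum_j\rho^j\Phi_j$ be a basis of the corresponding twisted states at length $R+\rho$, Taylor expanded in $\rho$. Then $H\Phi(\rho)=\Phi(\rho)\,\mathbf e(\rho)$ for a matrix $\mathbf e(\rho)=\sum_j\rho^j\mathbf e_j$. Define $\mathbf E$ recursively, and then $\Psi$, by
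$$\mathbf E=\sum_j\mathbf e_j(-t\mathbf E)^j,\qquad\Psi=\sum_j\Phi_j(-t\mathbf E)^j .\tag{2.11}$$

In each equation obeyed by $\Phi(\rho)$, replace $\rho^j$ by $(-t\mathbf E)^j$ acting on the right. The eigenvalue equation becomes $H\Psi=\Psi\mathbf E$. Equation (2.7) becomes $P\Psi(R-t\mathbf E)=(k/R)\Psi(R-t\mathbf E)$, so that $P\Psi=(k/R)\Psi$. Equation (2.6) then becomes (2.9). Thus $U\Psi$ is periodic, reduces to the chosen states at $t=0$, and carries the action of $H^{(t)}$ by the matrix $\mathbf E$.

To take the trace, note that (2.11) gives
$$\omega-\mathbf e(-t\omega)=\big(1+O(t)\big)(\omega-\mathbf E),$$
where the first factor is polynomial in $\omega$ at each order. For entire $f$, and a contour enclosing the group,
$$\operatorname{tr}f(\mathbf E)-\operatorname{tr}f(\mathbf e_0)=-\oint\frac{d\omega}{2\pi i}f'(\omega)\log\frac{\det(\omega-\mathbf e(-t\omega))}{\det(\omega-\mathbf e_0)}
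=\sum_{r\ge1}\frac{(-t)^r}{r!}\,\partial_\rho^r\operatorname{tr}F_r(\mathbf e(\rho))\Big|_{\rho=0},$$
where $F_r'(\omega)=\omega^rf'(\omega)$. For $f=e^{-\beta\omega}$ we may take $F_r=\beta(-\partial_\beta)^r(e^{-\beta\omega}/\beta)$.

Finally, let the group consist of all levels below a cutoff $E_*$. The number of levels grows polynomially, so $E_*$ can tend to infinity through gaps of at least inverse polynomial size. Each coefficient of the perturbed spectral projector then grows at most polynomially, and the omitted part of each trace is exponentially small at every order. We obtain
$$\sum_ne^{-\beta E_{n,k}^{(t)}(R)}=\beta\,e^{t\partial_R\partial_\beta}\Big[\frac{z_k(R,\tau,\beta)}{\beta}\Big]_{\tau=-tk/R},\tag{2.12}$$
with $\tau$ substituted after the derivatives are taken. It remains to find $z_k$ from ordinary spectra.

## 3 Torus partition function

We first treat a general field theory and return to the gas in Section 3.2. Let $Z^{(t)}(L,L')$ be the partition function on the euclidean torus with periods $L=(L_0,L_1)$ and $L'=(L_0',L_1')$, the first component being time. Its area is $\mathcal A=L_1L_0'-L_0L_1'>0$. When $L=(0,\ell)$ it equals $\operatorname{Tr}_\ell e^{-L_0'H+iL_1'P}$.

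The evolution equation of [4,6], which involves no ansatz for the current, can be written
$$\partial_t\big(Z^{(t)}/\mathcal A\big)=\big(\partial_{L_1}\partial_{L_0'}-\partial_{L_0}\partial_{L_1'}\big)\big(Z^{(t)}/\mathcal A\big).\tag{3.1}$$
We take this as the definition of the deformation, and assume:

(i) $Z^{(0)}$ depends only on the lattice $\Lambda=\mathbb ZL+\mathbb ZL'$;

(ii) $Z^{(0)}$ is smooth near $L_0=0$.

Assumption (i) says only that the path integral depends on the torus and not on a choice of basis for its periods. It involves no rotation, and no symmetry between space and time. The derivatives in (ii) are those needed to solve (3.1) in powers of $t$.

Parametrize the periods by
$$L=(\epsilon,R),\qquad L'=(\beta,0)+\alpha L,\tag{3.2}$$
so that $\mathcal A=R\beta$. Then
$$\partial_{L_0'}=\partial_\beta,\quad\partial_{L_1'}=R^{-1}(\partial_\alpha-\epsilon\partial_\beta),\quad\partial_{L_0}=\partial_\epsilon-\alpha\partial_{L_0'},\quad\partial_{L_1}=\partial_R-\alpha\partial_{L_1'} .$$
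By (i), $Z$ has period 1 in $\alpha$. Writing $Z^{(t)}=\beta\sum_ke^{ik\alpha}u_k^{(t)}$, equation (3.1) becomes
$$\partial_tu_k=\partial_\beta\partial_Ru_k+\frac{\epsilon\partial_\beta-ik}{R}\,\partial_\epsilon u_k .$$

Here $\partial_\beta$ commutes with every coefficient, so we may treat it as a parameter $y$. The characteristics obey $\dot R=y$ and $\dot\epsilon=(\epsilon y-ik)/R$, and the last expression is constant along them. At $\epsilon=0$ the unique power series solution is therefore
$$u_k^{(t)}=\sum_{r,j\ge0}\frac{t^r}{r!\,j!}\Big(-\frac{itk}R\Big)^j(\partial_R\partial_\beta)^r\,\partial_\epsilon^ju_k^{(0)}\Big|_{\epsilon=0}.\tag{3.3}$$

The derivatives in $\epsilon$ seem to need tori with no spatial period, about which the spectrum says nothing. However, when $\epsilon=\beta/(m-\alpha)$,
$$mL-L'=\big(0,(m-\alpha)R\big)=(0,\ell).\tag{3.4}$$
The vectors $(0,\ell)$ and $L$ then form another positively oriented basis of $\Lambda$. By (i),
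$$Z^{(0)}(L,L')=\operatorname{Tr}_\ell e^{-\epsilon H+iRP}=Y_m .$$
These values of $\epsilon$ accumulate at zero. By (ii), $Y_m$ therefore has the expansion (1.3), with $c_{jk}=\beta\,\partial_\epsilon^ju_k^{(0)}/j!$ at $\epsilon=0$. Substituting into (3.3) gives (1.4).

Comparing the first order of (1.4) with (1.1) identifies the currents at $k\ne0$:
$$\sum_n\langle n,k|j_E|n,k\rangle\,e^{-\beta E_{n,k}(R)}=\frac{c_{1k}(R,\beta)}{i\beta}.\tag{3.5}$$
This replaces the ansatz of [6] at $t=0$. The higher $c_{jk}$ supply the dependence of the current on $t$.

### 3.1 Lifshitz fields

We verify (i) and (ii) non-perturbatively for the action
$$\int\Big(\tfrac12\phi\,Q\,\phi+V(\phi)\Big)d^2x,\qquad Q=-\partial_0^2+(-\partial_1^2)^z+1,$$
with integer $z\ge2$. The potential is real and of the form $V(\phi)=\int e^{iq\phi}d\nu(q)$, where $\nu$ is a finite measure of compact support. Any trigonometric polynomial, of any strength, is allowed.

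The symbol of $Q^{-1}$ is integrable, so the propagator $\Delta$ in the plane is continuous. Each derivative of the symbol improves its decay by a fixed power. Integration by parts then shows that $\Delta$ is smooth away from the origin, and that its derivatives decrease rapidly at infinity and grow at most as powers of $1/|x|$ at the origin. Away from the origin the same is true of the kernel $F$ of $-\log Q$.

After subtracting the bulk vacuum energy, $\log Z_{\rm free}=\frac12\mathcal A\sum_{\lambda\in\Lambda\setminus0}F(\lambda)$, which is a smooth function of $\Lambda$. The interaction contributes
$$\frac{Z^{(0)}}{Z_{\rm free}}=\sum_n\frac{(-1)^n}{n!}\int\prod_{i=1}^nd^2x_i\,d\nu(q_i)\,\exp\Big[-\frac12\sum_{i,j}q_iq_j\sum_{\lambda\in\Lambda}\Delta(x_i-x_j+\lambda)\Big].\tag{3.6}$$
The covariance is positive, so the exponential is at most 1. The series converges and (i) holds.

For (ii), divide the torus into $n+1$ strips parallel to $L$. At least one has no $x_i$ in its interior. Let $0\le\eta_c\le1$ be smooth, equal to 1 outside strip $c$ and to 0 on its middle third. The functions $\prod_i\eta_c(x_i)$ sum to at least 1. Normalizing them gives a partition of unity whose derivatives of each order are bounded by a power of $n$. We do the same in the direction $L'$.

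In each resulting term, cut the torus along the two empty strips and regard the $x_i$ as points of the plane. Now differentiate with respect to $L$ and $L'$ at fixed $x_i$. The singular term $\lambda=0$ is not differentiated, while for $\lambda\ne0$ we have $|x_i-x_j+\lambda|\ge\text{const}/n$. Hence the derivatives of order $r$ of the $n$-th term of (3.6) are $O(C^nn^{C_r}/n!)$. The differentiated series converge locally uniformly, which proves (ii).

### 3.2 Interacting gases

For the gas of Section 2 we fix $N$ by threading a flux $\theta$ through the long ring:
$$Y_m=\sum_{n}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-iN\theta}\operatorname{Tr}_{n,\ell,\theta}\,e^{-\epsilon H+iRP}.\tag{3.7}$$
Here the trace is over $n$-particle states which acquire a phase $e^{i\theta}$ under $x_i\to x_i+\ell$. Their levels follow from the periodic ones by the boost $p_i\to p_i+\theta/\ell$, so (3.7) involves only ordinary spectra. We shall prove that, to all orders in $\epsilon$,
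$$Y_m\sim\sum_ke^{ik\alpha}z_k(R,-i\epsilon,\beta).\tag{3.8}$$
Then $z_k=\sum_j(i\tau)^jc_{jk}$, and (2.12) is exactly (1.4). Also (3.5) follows for every $k$ from (2.8).

From now on $\tau=-i\epsilon$. By (2.7) and (3.2), the right-hand side of (3.8) is the trace of $e^{-L_0'H+iL_1'P}$ over symmetric twisted series. We write $O(\epsilon^\infty)$ for an error smaller than every power of $\epsilon$.

*Loops.* The Feynman–Kac formula and the decomposition of permutations into cycles [19] express (3.7) as a gas of Brownian loops on $\mathbb R^2/\Lambda$. A cycle of length $j$ carrying the phase $e^{ib\theta}$ has displacement $\lambda=jL-b(0,\ell)$. By (3.4),
$$\lambda=wL+bL'=(b\beta+w'\epsilon,\ w'R),\qquad w=j-mb,\quad w'=w+b\alpha .$$
Thus
$$Y_m=\sum_q\frac1{q!}\sum_{\substack{\lambda^1,\dots,\lambda^q\\ b_1+\dots+b_q=N}}\int d\mu_{\lambda^1}\cdots d\mu_{\lambda^q}\;e^{-W},\tag{3.9}$$
where $W$ is the potential energy integrated over the torus. Stability passes from the line to a ring on repeating a configuration periodically, so $W\ge-C_0\sum_i\lambda_0^i$.

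To describe $\mu_\lambda$, take paths with $X(u+\lambda_0)=X(u)+\lambda_1$, weighted by Lebesgue measure for $X(0)$ and the unnormalized Brownian bridge. This measure is invariant under translations of the plane, and $\mu_\lambda$ is $1/j$ times its quotient by the translation $(0,\ell)$. Its mass is
$$|\mu_\lambda|=\frac{R\beta}{\lambda_0}\,\frac{e^{-\lambda_1^2/2\lambda_0}}{\sqrt{2\pi\lambda_0}} .\tag{3.10}$$
For $b\ge1$, the subgroups of $\Lambda/\mathbb Z\lambda$ generated by $(0,\ell)$ and by $L$ have indices $j$ and $b$. So on the torus $\mu_\lambda$ is equally $1/b$ times the quotient by $L$. This is the change of basis for the gas.

*Rare loops.* Call $\lambda$ regular if $b\ge1$ and $|w'|\epsilon\le b\beta/2$. For small $\epsilon$, any other $\lambda$ with $\lambda_0>0$ has $|w'|\ge1$, $|b|\beta\le2|w'|\epsilon$ and $\lambda_0\le3|w'|\epsilon$. It follows that $|\mu_\lambda|\le Ce^{-|w'|R^2/12\epsilon}$.

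Hence, for a small fixed $\zeta>0$, the sum $\sum_\lambda\zeta^be^{C_0\lambda_0}|\mu_\lambda|$ is bounded uniformly in $\epsilon$, and its irregular part is $O(\epsilon^\infty)$. Bounding the constraint in (3.9) by $\zeta^{\sum b_i-N}$ shows that irregular loops contribute $O(\epsilon^\infty)$.

There remain at most $N$ loops, of bounded duration. Fix $0<\kappa\le\frac1{12}$, and call a path *slow* if $|X(u)-X(u')|\le\epsilon^{-\kappa}|u-u'|^{1/3}$ for $|u-u'|\le 2N\beta$. The displacement and the Hölder norm of a Brownian bridge have Gaussian tails. Restricting to slow paths therefore costs $O(\epsilon^\infty)$, whether this is done for whole paths or piece by piece.

The factors $1/q!$ and $1/b$ now recombine into $\frac1{N!}\sum_{\pi\in S_N}$. We are left with $N$ slow worldlines on the cylinder $\mathbb R^2/\mathbb ZL$, permuted by $\pi$ under translation by $L'$. The lifts of a worldline to the plane are
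$$X_i^{(w)}(u)=X_i(u-w\epsilon)+wR ,$$
and at any time neighbouring lifts are a distance $R+O(\epsilon^{1/4})$ apart. In particular $|W|$ is bounded by a constant times the elapsed time.

*Cuts.* A *cut* at time $u$ is a choice of one lift of each worldline. We denote the positions of these lifts at time $u$ by $y$.

If $y$ lies in a fixed compact subset of $\Omega$, no interaction links a point before the cut to a point after it. Indeed, two such points at equal times must lie on lifts whose labels, counted from those of the cut, differ by some $w\neq0$. Along their own worldlines both are within a time $|w|\epsilon$ of the cut. Their distance is therefore at least $|w|(R-o(1))-|y_i-y_j|>a$. So $W$ splits exactly at the cut.

Let $s(u)$ be the sum of $\chi(y)$ over all cuts at time $u$. Then $s(u)=1+O(\epsilon^{1/4})$. For fixed times $0<u_1<\dots<u_M<\beta$,
$$1=\Big[1-\prod_{c=1}^M\big(1-s(u_c)\big)\Big]+O(\epsilon^{M/4}).\tag{3.11}$$
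On twisted series the operator $\hat s=\operatorname{Per}\circ\,\chi$ is $1+O(\epsilon)$. So (3.11) also holds for its time-ordered insertions in the twisted trace.

Every term in the square bracket contains at least one insertion. Relabel the insertion times in one such term as $u_1,\dots,u_r$. In both the loop gas and the twisted trace the term has the form
$$\frac1{N!}\sum_\pi\int\prod_{c=1}^rdy_c\,\chi(y_c)\,G(u_{c+1}-u_c;\,y_{c+1},y_c),\tag{3.12}$$
with $u_{r+1}=u_1+L_0'$ and $y_{r+1}=\pi y_1+L_1'(1,\dots,1)$.

In the twisted trace, $G$ is $G^{\rm tw}(u;y,y')=(e^{-uH}\operatorname{Per}\delta_{y'})(y)$. In the loop gas, the sum over lifts undoes the quotient by $L$, and the Markov property gives (3.12) with $G=G^{\rm path}$. This is the integral of $e^{-W}$ over slow bridges from the points $(0,y_i')+w_iL$ to the points $(u,y_i)$, summed over $w\in\mathbb Z^N$.

Since $M$ is arbitrary, (3.8) will follow if $G^{\rm path}\sim G^{\rm tw}$ uniformly for $y,y'$ in compact subsets of $\Omega$ and $u$ in compact subsets of $(0,\infty)$.

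*Comparison of the kernels.* Let $K$ be the heat kernel of $H$ on the line. Cut $K(u;\cdot,y')$ off smoothly near $y'$ and apply $\operatorname{Per}$. The result is twisted, has the correct initial value, and solves the heat equation up to $O(u^\infty)$. By Duhamel's formula it equals $G^{\rm tw}$ up to $O(u^\infty)$, in each coefficient and with all derivatives. In particular each such derivative is bounded by a power of $1/u$. Let $G_M$ be $G^{\rm tw}$ truncated at order $\epsilon^M$.

Take a compact $\Omega'\subset\Omega$ containing the points $y$ of interest and a neighbourhood of $\operatorname{supp}\chi$. For each $y\in\Omega'$ choose, measurably, a $w$ with $y+Rw\in\operatorname{supp}\chi$. Let $d$ be an integer exceeding all the $|w_i|$ which occur.

Starting from the cut $(u,y)$, follow the paths backwards to the cut formed by the lifts $X_i^{(w_i)}$ at time $u-d\epsilon$. For slow paths the new positions $\tilde y$ again lie in $\Omega'$. Define
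$$(Tf)(y)=\mathbb E\big[e^{-W}f(\tilde y);\ \text{slow}\big],$$
with $W$ taken between the two cuts. Then $\|T\|_\infty\le1+C\epsilon$, and the Markov property gives
$$G^{\rm path}(u)=TG^{\rm path}(u-d\epsilon)+O(\epsilon^\infty).\tag{3.13}$$

Between the cuts, each group $C$ of constant $w$ evolves independently for the positive time $(d+w_C)\epsilon$. By the Feynman–Kac formula and Taylor's theorem, $Tf$ equals $e^{-d\epsilon H}g_wf$ expanded through order $\epsilon^M$, with error $O(\epsilon^{M+1}\|f\|_{C^{2M+2}})$. Now $G^{\rm tw}$ satisfies both (2.6) and the heat equation. Hence, for some constant $C_M$,
$$G_M(u)=TG_M(u-d\epsilon)+O(\epsilon^{M+1}u^{-C_M}).\tag{3.14}$$

Choose $0<\gamma\le\frac12$ with $\gamma C_M\le1$, and take $\kappa=\gamma/6$. Iterate (3.13) and (3.14) down to a time $u_*=\epsilon^\gamma+O(\epsilon)$. This takes $O(1/\epsilon)$ steps, so the accumulated error is $O(\epsilon^{M-1})$.

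During the remaining time $u_*$, slow paths move only $O(\epsilon^{\gamma/6})$. Both kernels are $O(\epsilon^\infty)$ unless $y$ is this close to $y'+Rw$ for some $w$, which is then unique. In that case the groups again do not interact, and
$$G^{\rm path}(u_*;y,y')=\prod_CK_C\big(u_*-w_C\epsilon;\ y_C,\ y_C'+w_CR\big)+O(\epsilon^\infty).$$
By the short-time form of $G^{\rm tw}$ found above, $G_M(u_*)$ is the Taylor polynomial of this product in $\epsilon$, at fixed $u_*$, up to $O(\epsilon^\infty)$. The Taylor remainder is $O(\epsilon^{M+1}u_*^{-C_M})$, provided $C_M$ was chosen large enough.

Therefore $G^{\rm path}(u)=G_M(u)+O(\epsilon^{M-1})$ for every $M$. This proves (3.8), and with it (1.3) and (1.4) for the gas.

## 4 $S$-matrix

As a check that (2.3) is the usual deformation, we iterate (2.5) for clusters $A_1<\dots<A_r$:
$$U=\prod_iU_{A_i}\,\exp\Big[\frac{it}2\sum_{i<j}\big(P_{A_i}H_{A_j}-H_{A_i}P_{A_j}\big)\Big].$$
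The first factor dresses each cluster separately. The second multiplies each incoming and outgoing channel by a phase, including channels with bound states. This is the known CDD dressing [2,8,9]. For two particles with momenta $\pm p$ and energies $\omega=p^2/2$, equation (2.9) changes the phase shift by $-2t\omega p$, in agreement with [6].

## 5 Summary

The $\det T$ deformation remains solvable at non-zero momentum without Lorentz invariance or integrability. The deformed levels are those of the undeformed theory on a ring of length $R-tE$, twisted by a time translation $-tP$. A change of basis of the torus expresses these twisted levels through ordinary spectra on long rings, which leads to (1.4). In particular, two theories covered by our arguments which have the same energy-momentum spectra at all lengths, and all particle numbers in the case of gases, have the same deformed spectra.

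All the results hold order by order in $t$. We have not addressed convergence, or the non-perturbative branches noted in [6]. For general field theories the derivation rests on (3.1) and on hypotheses (i) and (ii), which we proved for a class of Lifshitz scalars. For the gases (2.1) with $R>Na$ it starts from the Hamiltonian, and it also shows that the spectrum is finite and independent of the point splitting at every order.

## Appendix: Non-relativistic ideal gas

For $V=0$, condition (2.6) reads $Rp_i-\frac12\tau p_i^2=k_i\in2\pi\mathbb Z$. Solving the quadratic gives
$$e(R,\tau)=\sum_{j\ge0}\frac{\mathrm{Cat}_{j+1}\,\tau^j}{(2R^2)^{j+1}}\sum_ik_i^{\,j+2},\tag{A.1}$$
where $\mathrm{Cat}_j=1,2,5,\dots$ for $j=1,2,3,\dots$ are the Catalan numbers.

For $N=1$ we can check (3.8) directly. Apply Poisson summation, and change variable from $k$ to $p$ using $k=Rp+\frac i2\epsilon p^2$. With $w'=w+\alpha$, as series in $\epsilon$,
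$$\sum_ke^{ik\alpha-\beta p^2/2}=\sum_w\int\frac{dp}{2\pi}(R+i\epsilon p)\,e^{ipRw'-(\beta+\epsilon w')p^2/2}
=\sum_w\frac{R\beta}{\lambda_0}\frac{e^{-\lambda_1^2/2\lambda_0}}{\sqrt{2\pi\lambda_0}} .$$
Here $\lambda=(\beta+\epsilon w',Rw')$, so this is the sum of the masses (3.10) with $b=1$.

Equation (A.1) also shows why a general formula must involve more than the level being deformed. By (2.10), the coefficient of $t^j$ in $E^{(t)}$ depends on the power sums of the $k_i$ up to degree $j+2$. The highest of these has coefficient $\mathrm{Cat}_{j+1}(-P)^j(2R^2)^{-j-1}$, which is non-zero when $P\ne0$.

For example, the states with $k_i/2\pi=(0,3,3)$ and $(1,1,4)$ have equal energy and momentum for every $R$. Their cubic sums are 54 and 66, so they split at first order in $t$. No closure of (1.1) in terms of $E_n(R)$ and $P_n$ can describe both.

More generally, Prouhet's construction divides $\{0,\dots,2^{j+2}-1\}$ into two sets according to the parity of the binary digit sum. Since $\prod_{i=0}^{j+1}(1-x^{2^i})$ has a zero of order exactly $j+2$ at $x=1$, their power sums agree through degree $j+1$ and differ at degree $j+2$. The corresponding deformed energies agree for all $R$ through order $t^{j-1}$ and differ at order $t^j$. So the deformation of a level is not fixed even by its energy, its momentum and any fixed finite number of its twist derivatives.
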